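\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\title{Irrational Minimal Points on Fibered Faces: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sun answered a question of McMullen by showing that the dilatation function on a fibered face can have an irrational minimal point. He proved that this occurs for all but finitely many classes of drillings of a closed surface bundle, and that it occurs on all closed surfaces of genus at least $3$ and all once-punctured surfaces of genus at least $2$. We deduce both theorems from one finiteness statement, without computing any train track, polynomial or numerical value. With one more example, done by hand, the method covers every surface of Euler characteristic at most $-3$, as Sun conjectured.
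\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
Let $\phi$ be a pseudo-Anosov map on a surface $S$, and suppose that its mapping torus $N=M(S,\phi)$ has $b_1(N)\geq2$. The class $[S]\in H^1(N;\R)$ dual to the fiber lies in the open cone $C$ over a fibered face $F$ of the Thurston norm ball \cite{Th1}. Every integer class $\alpha\in C$ is dual to a fiber, whose monodromy has a dilatation $\lambda(\alpha)$. Fried \cite{Fr3} extended $\lambda$ continuously to $C$ and proved that it tends to infinity at $\partial C$. Matsumoto \cite{Ma} proved that $1/\log\lambda$ is strictly concave on $F$. Hence $\lambda|_F$ has exactly one minimal point $m_F$. McMullen \cite{McM} raised the following problem.

\medskip
\noindent{\bf Question.} Must $m_F$ lie in $H^1(N;\Q)$?
\medskip

We call $\phi$ \emph{irrational} if $m_F\notin H^1(N;\Q)$. Sun \cite{Su}, who writes this condition as $A(S,\phi)\neq\Q$, showed that irrational maps exist and are abundant. The purpose of this paper is to give a short proof of his results.

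\subsection{Main Results}
Surfaces are oriented and of finite type, and $\Sigma_{g,n}$ has genus $g$ and $n$ punctures. We do not distinguish punctures from boundary components. Closed orbits of a suspension flow are primitive and oriented by the flow, and a loop and its homology class have the same name. Sun's two main theorems are as follows.

\begin{thm}[{\cite[Theorem 1.2]{Su}}]\label{general}
There is an irrational pseudo-Anosov map on $\Sigma_{g,0}$ for every $g\geq3$, and on $\Sigma_{g,1}$ for every $g\geq2$.
\end{thm}

For the second, let $S$ be closed, and let $x\in H_1(N;\Q)$ be the class with $\|\alpha\|=\pair{\alpha}{x}$ on $C$. Two closed orbits $c,c'$ are in the same \emph{drilling class} if $x+c$ and $x+c'$ are linearly dependent.

\begin{thm}[Drilling Theorem, {\cite[Theorem 1.3]{Su}}]\label{drill}
If the closed orbit $c$ lies outside finitely many drilling classes, then the monodromy of $N\setminus c$, that is, the restriction of $\phi$ to $S\setminus c$, is irrational.
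\end{thm}

Sun proves these theorems separately. Orbits in infinitely many drilling classes have unbounded period, so Theorem \ref{drill} does not control the topology of the fiber. For Theorem \ref{general} he therefore studies two explicit maps, using the Bestvina--Handel algorithm, Penner's construction, prime factorizations of ideals, and numerical solutions found by computer.

Our main observation is that none of this is needed. Instead of a whole periodic orbit, we use \emph{one point} $p$ of it and pass to a power of $\phi$. The new surface then does not depend on $p$, while the rotation vector of $p$ still tilts the fibered face in infinitely many ways. Only finitely many tilts have a rational minimal point (Theorem \ref{finite}). We use the point $p$ in two ways.

{\bf First Construction.} Puncture $\Sigma_{g,0}$ at $p$. This gives $\Sigma_{g,1}$.

{\bf Second Construction.} Take a double cover of the torus, branched over $p$ and $2g-3$ fixed points. This gives $\Sigma_{g,0}$.

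Theorem \ref{finite} also gives Theorem \ref{drill} at once. The idea behind it is Sun's: a rational minimal point produces a dilatation of bounded degree. We get the degree bound from quantifier elimination over $\R$, which spares us from checking that a solution is isolated among the complex solutions. We then finish with Dickson's lemma, which replaces Sun's bound on the size of the dilatation and his induction over hyperplane sections of a level set. The constructions by drilling and branched covering, and the use of symmetry in Lemma \ref{transfer}, also come from \cite{Su}. No result of \cite{Su} is used in our proofs.

Theorems \ref{general} and \ref{drill} are proved by the end of Section \ref{cons}. Section \ref{other} is an addition, in which we confirm a conjecture from \cite[Sections 1.2 and 9]{Su}.

\begin{thm}\label{all}
Every surface $S$ with $\chi(S)\leq-3$ carries an irrational pseudo-Anosov map.
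\end{thm}

The bound is sharp by \cite[Corollary 3.7]{Su}.

\section{Fried's and McMullen's Work on Fibered Cones}\label{review}

We need the standard theory with marked points allowed. Let $P$ be a finite, possibly empty, set in the interior of a surface $X$. Let $\phi$ be a homeomorphism of $X$ that preserves $P$ and is pseudo-Anosov on $X\setminus P$. Put $N=M(X,\phi)$ and assume $b=b_1(N)\geq2$. An integer basis identifies $H^1(N;\R)$ with $\R^b$. This is a rational subspace of $H^1(N_0;\R)$, where $N_0=M(X\setminus P,\phi)$. Let $C$ be its intersection with the fibered cone of $N_0$.

The next two theorems are well known for $P=\emptyset$. The general case is obtained by restricting them from $N_0$. Indeed, an integer class of $N$ vanishes on the meridians of the removed orbits, so its cross section in $N_0$ is capped off by discs, whose number is linear in the class.

\begin{thm}[\cite{Th1,Fr1,Fr2}; see {\cite[Appendix A]{La}} for surfaces with boundary]\label{Fried}
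\leavevmode
\begin{enumerate}
\item[(a)] The integer classes $\alpha\in C$ are exactly the duals of the cross sections $X_\alpha$ of the suspension flow. There is $x\in H_1(N;\Q)$ with $-\chi(X_\alpha)=\pair{\alpha}{x}$. If $P=\emptyset$, then $\pair{\cdot}{x}$ is the Thurston norm on $C$.
\item[(b)] The transition graph $G$ of a Markov partition is finite and strongly connected. It maps to $N$ so that every cycle (closed directed path) is homotopic to a positive multiple of a closed orbit. The cone $C$ consists of the classes that are positive on all cycles.
\end{enumerate}
\end{thm}

Every cycle is a sum of simple cycles, so $C$ is cut out by finitely many inequalities $\pair{\alpha}{\gamma_j}>0$ with $\gamma_j$ integral. Only finitely many closed orbits lie on $\partial N$.

For an integer class $\alpha\in C$, let $\lambda(\alpha)$ be the dilatation of the first return map of $X_\alpha$. It is the spectral radius of a nonnegative integer matrix. So it is an algebraic integer, and none of its conjugates has larger modulus.

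\begin{thm}[\cite{Fr3,Ma}, {\cite[Section 5]{McM}}]\label{McMullen}
\leavevmode
\begin{enumerate}
\item[(a)] The function $f=1/\log\lambda$ extends to a positive real-analytic function on $C$, homogeneous of degree $1$, which tends to $0$ at $\partial C$. It is strictly concave on every segment that does not lie on a line through $0$.
\item[(b)] There is a Laurent polynomial $\Theta$ with integer coefficients (the Teichm\"uller polynomial) such that, for each $\beta\in C$, $\lambda(\beta)$ is the largest $t>1$ with $\Theta(t^{\beta_1},\dots,t^{\beta_b})=0$.
\end{enumerate}
\end{thm}

\begin{col}\label{mono}
If $\alpha\in C$ and $0\neq v\in\overline C$, then $f(\alpha+v)>f(\alpha)$. In particular, $\overline C$ contains no line through $0$.
\end{col}

\begin{proof}
If $v$ is a multiple of $\alpha$, use homogeneity. Otherwise $s\mapsto f(\alpha+sv)$ is positive and strictly concave on $[0,\infty)$, and so it is strictly increasing.
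\end{proof}

\section{Properties of Rational Minimal Points}

We keep the notation of Section \ref{review}.

\begin{defn}
A class $y\in H_1(N;\Q)$ is \emph{exceptional} if the restriction of $\lambda$ to $F_y=\{\alpha\in C \mid \pair{\alpha}{y}=1\}$ attains its minimum at a rational point.
\end{defn}

\begin{thm}\label{finite}
The exceptional classes lie on finitely many lines through $0$.
\end{thm}

\subsection{Rationality Implies Bounded Degree}
Call a subset of $\R^n$ \emph{definable} if it can be described by polynomial equations and inequalities over $\Q$, logical connectives, and quantifiers over $\R$. The Tarski--Seidenberg theorem \cite[Chapter 2]{BPR} says that membership in a definable set is determined by the signs of finitely many polynomials over $\Q$.

\begin{lem}\label{degree}
There is $D$ such that $\deg\lambda(\alpha)\leq D$ for every primitive integer class $\alpha\in C$ at which $df_\alpha$ is a multiple of a rational class.
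\end{lem}

\begin{proof}
Write $e^\beta=(e^{\beta_1},\dots,e^{\beta_b})$, and put $Z=\{e^\beta\mid\beta\in C,\ f(\beta)=1\}$. This is a smooth hypersurface, because $df_\beta(\beta)=f(\beta)$. We first check that it is definable. By Theorem \ref{McMullen}(b), $\Theta(e^\beta)$ is zero if $f(\beta)=1$ and nonzero if $f(\beta)>1$. Put $\sigma=[X]$. For $\beta\in C$, Corollary \ref{mono} shows that $f(\beta+s\sigma)\geq sf(\sigma)$ increases strictly to infinity with $s$. Therefore
\[
f(\beta)=1\iff \Theta(e^\beta)=0\ \text{ and }\ \Theta(e^{\beta+s\sigma})\neq0\ \text{ for all } s>0.
\]
The right side is a definable condition in the variables $z=e^\beta$ and $e^s$, and the condition $\beta\in C$ is a finite list of monomial inequalities in $z$. So $Z$ is definable.

Let $\Gamma$ be the set of pairs $(y,z)$ such that $0\neq y\in\R^b$, $z=e^\beta\in Z$, and $df_\beta$ is a multiple of $y$. The last condition says that
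\[
\sum_i y_i\,\frac{w_i-z_i}{z_i}=o(|w-z|)\quad\text{as } w\to z \text{ in } Z.
\]
This is an $\varepsilon$--$\delta$ statement, so $\Gamma$ is definable.

For each $y$ there is at most one $z$ with $(y,z)\in\Gamma$. Indeed, if $e^\beta\neq e^{\beta'}$ were two, strict concavity would give $1<df_\beta(\beta')=\pair{\beta'}{y}/\pair{\beta}{y}$, and also the same inequality with $\beta$ and $\beta'$ exchanged.

By Tarski--Seidenberg, each projection $\{(y,z_i)\mid (y,z)\in\Gamma\}$ is determined by the signs of finitely many polynomials over $\Q$. Let $d$ bound all their degrees. Suppose that $(y,z)\in\Gamma$ and $y$ is rational, and substitute $y$ in these polynomials. One of them is not identically zero but vanishes at $z_i$, since otherwise a whole interval around $z_i$ would have the same signs. Hence $\deg z_i\leq d$.

Now take $\alpha$ as in the statement and $\beta=\alpha\log\lambda(\alpha)$. Then $f(\beta)=1$ and $df_\beta=df_\alpha$. So each $z_i=\lambda(\alpha)^{\alpha_i}$ has degree at most $d$. Since $\gcd(\alpha_1,\dots,\alpha_b)=1$, the number $\lambda(\alpha)$ is a product of integer powers of the $z_i$. We may take $D=d^b$.
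\end{proof}

\subsection{Bounded Degree Implies Finiteness}

\begin{lem}\label{Dickson}
For each $D$, only finitely many integer classes $\alpha\in C$ have $\deg\lambda(\alpha)\leq D$.
\end{lem}

\begin{proof}
Suppose that $\alpha^{1},\alpha^{2},\dots$ are distinct such classes. Passing to a subsequence once for each $j$, we may assume that every sequence of positive integers $\pair{\alpha^n}{\gamma_j}$ is nondecreasing in $n$ (Dickson's lemma \cite{Di}). Then $\alpha^{n+1}-\alpha^n\in\overline C$, so $\lambda(\alpha^n)$ is strictly decreasing by Corollary \ref{mono}. But the minimal polynomials of these numbers have degree at most $D$, and their roots have modulus at most $\lambda(\alpha^1)$. There are only finitely many such monic integer polynomials, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Let $y$ be exceptional, and let $\alpha$ be the primitive integer class on the ray through the minimal point of $F_y$. By Lagrange multipliers and homogeneity, $df_\alpha$ is a nonzero multiple of $y$. Thus $\alpha$ determines the line of $y$. Lemmas \ref{degree} and \ref{Dickson} leave finitely many choices for $\alpha$.
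\end{proof}

\section{Drilling and Branched Covering}\label{cons}

\subsection{Drilling Theorem}
The following lemma serves for all our constructions. Let $\psi$ be a pseudo-Anosov map on a surface $S$, and put $M=M(S,\psi)$. Let $\pi:M\to N$ be a composition of finite covers, finite covers branched along closed orbits, and inclusions of complements of closed orbits. We assume that $\pi$ sends oriented flow lines to oriented flow lines.

\begin{lem}\label{transfer}
Suppose that
\begin{enumerate}
\item[(i)] a finite, possibly trivial, group $H$ acts on $M$ commuting with the flow, and $\pi^*H^1(N;\R)=H^1(M;\R)^H$;
\item[(ii)] $y\in H_1(N;\Q)$ satisfies $-\chi(\pi^{-1}X_\alpha)=\pair{\alpha}{y}$ for all integer classes $\alpha\in C$.
\end{enumerate}
If $y$ is not exceptional, then $\psi$ is irrational.
\end{lem}

\begin{proof}
Let $C'$ and $F'$ be the fibered cone and face of $\psi$. For an integer class $\alpha\in C$, the surface $\pi^{-1}X_\alpha$ is a cross section dual to $\pi^*\alpha$, and its first return map lifts that of $X_\alpha$. Hence
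\[
\pi^*\alpha\in C',\qquad \lambda(\pi^*\alpha)=\lambda(\alpha),\qquad \|\pi^*\alpha\|=\pair{\alpha}{y}.
\]
By convexity, homogeneity and continuity, these hold for all $\alpha\in C$. As $\lambda\to\infty$ at $\partial C$, the convex set $(\pi^*)^{-1}C'$ misses $\partial C$, so it equals $C$. Thus $(\pi^*)^{-1}F'=F_y$.

The group $H$ permutes the cross sections, so it preserves $F'$ and $\lambda$. It therefore fixes the unique minimal point $m_{F'}$. By (i), $m_{F'}=\pi^*m$ for some $m$, and this $m$ minimizes $\lambda$ on $F_y$. The map $\pi^*$ is injective and defined over $\Q$, so if $m_{F'}$ were rational, then $m$ would be rational too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{drill}]
Take $X=S$ and $P=\emptyset$, and let $\pi:N\setminus c\to N$ be the inclusion. The fiber is closed, so the punctured fiber bounds a positive multiple of the meridian of $c$. Every real cohomology class of $N\setminus c$ therefore vanishes on the meridian and extends to $N$. This is (i), with $H$ trivial. The section $X_\alpha$ meets $c$ in $\pair{\alpha}{c}$ points, so (ii) holds with $y=x+c$. Theorem \ref{finite} now applies.
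\end{proof}

\begin{rem}
For a cyclic cover of degree $d$, fully branched along $c$, take $H=\Z/d$ and $y=dx+(d-1)c$. This gives the Branched Covering Theorem \cite[Theorem 4.4]{Su}.
\end{rem}

\subsection{Infinitely Many Rotation Vectors}
Return to the setting of Section \ref{review}. A closed orbit $c$ has \emph{period} $\pair{[X]}{c}$ and \emph{rotation vector} $\rho(c)=c/\pair{[X]}{c}\in H_1(N;\Q)$.

\begin{lem}\label{orbits}
Let $y_0\in H_1(N;\Q)$ satisfy $\pair{[X]}{y_0}>0$. Then there are closed orbits $c$ of arbitrarily large period for which $y_0+\rho(c)$ is not exceptional.
\end{lem}

\begin{proof}
The cone $\overline C$ is rational polyhedral, contains no line through $0$, and has dimension at least $2$. So $\partial C$ contains a nonzero integer class $\ell$. This class is nonnegative on all cycles of $G$ and vanishes on some cycle $\gamma$. It is positive on some cycle $\delta$, because $-\ell\notin\overline C$. As $G$ is strongly connected, we may enlarge $\delta$ so that it shares a vertex with $\gamma$.

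The cycle $\delta\gamma^n$ is homotopic to $j_n$ times a closed orbit $c_n$, and $j_n\pair{\ell}{c_n}=\pair{\ell}{\delta}$. So the positive integers $j_n$ and $\pair{\ell}{c_n}$ are bounded, and the period of $c_n$ tends to infinity. Hence $\pair{\ell}{\rho(c_n)}$ is positive and tends to $0$, and $\rho(c_n)$ takes infinitely many values. The classes $y_0+\rho(c_n)$ lie in the affine hyperplane $\pair{[X]}{\cdot}=\pair{[X]}{y_0}+1$, which misses $0$. By Theorem \ref{finite}, only finitely many points of this hyperplane are exceptional.
\end{proof}

\begin{rem}
In the setting of Theorem \ref{drill}, the ratio $\pair{\ell}{x+c_n}/\pair{[S]}{x+c_n}$ is also positive and tends to $0$. So there are infinitely many drilling classes, and that theorem is never vacuous.
\end{rem}

\subsection{Surfaces of Given Genus}
Let $X$ be a surface with $b_1(X)>0$, and let $P\subset X$ be a finite set with $\chi(X\setminus P)\leq-2$. Then $X\setminus P$ contains an essential separating curve $a$. Let $a'$ be its image under a high power of a pseudo-Anosov map, so that $a$ and $a'$ fill $X\setminus P$. By Thurston's construction \cite{Th2}, the product of Dehn twists $T_aT_{a'}^{-1}$ is isotopic to a pseudo-Anosov map $\phi$ of $X\setminus P$. This map fixes each point of $P$. It acts trivially on $H_1(X)$, since both curves separate.

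Put $N=M(X,\phi)$ and $N_k=M(X,\phi^k)$. Both have first Betti number $b_1(X)+1\geq2$. So for every $k\geq1$,
\begin{equation}\label{power}
\text{the covering } N_k\to N \text{ induces an isomorphism on } H^1(\,\cdot\,;\R).
\end{equation}

\begin{proof}[Proof of Theorem \ref{general} for $\Sigma_{g,1}$]
Take $X=\Sigma_{g,0}$ and $P=\emptyset$. By Lemma \ref{orbits}, there is a closed orbit $c$ such that $x+\rho(c)$ is not exceptional. Let $k$ be its period, choose $p\in c\cap X$, and let $\psi$ be the restriction of $\phi^k$ to $X\setminus\{p\}=\Sigma_{g,1}$.

The mapping torus $M$ of $\psi$ is $N_k$ with one closed orbit removed, and this orbit maps homeomorphically onto $c$. Let $\pi$ be the composition $M\subset N_k\to N$. By \eqref{power} and the meridian argument in the proof of Theorem \ref{drill}, $\pi^*$ is onto. The surface $\pi^{-1}X_\alpha$ is a $k$-fold cover of $X_\alpha$ with $\pair{\alpha}{c}$ points removed. So Lemma \ref{transfer} applies with $y=kx+c=k(x+\rho(c))$, and $\psi$ is irrational.
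\end{proof}

\begin{prop}\label{double}
Let $S\to X$ be a double cover branched over a nonempty finite set $B$. If $b_1(X)>0$ and $\chi(X\setminus B)\leq-3$, then $S$ carries an irrational pseudo-Anosov map.
\end{prop}

\begin{proof}
Let $P$ be $B$ with one point removed, and take $\phi$ as above. Let $c_P$ be the sum of the closed orbits through $P$, and put $y_0=2x+c_P$. Then $\pair{[X]}{y_0}=-\chi(X)-\chi(X\setminus P)>0$. By Lemma \ref{orbits}, there is a closed orbit $c$, disjoint from $P$ and $\partial N$, such that $y_0+\rho(c)$ is not exceptional. Choose $p\in c\cap X$. After composing the cover with a homeomorphism of $X$ fixing $P$, we may assume that $B=P\cup\{p\}$.

Some power $\phi^k$ fixes $p$ and acts trivially on the finite group $H^1(X\setminus B;\Z/2)$. It lifts to a map $\psi$ of $S$ that commutes with the deck involution. The map $\psi$ is pseudo-Anosov, because one-pronged singularities in $B$ lift to regular points. Put $M=M(S,\psi)$, and let $\pi$ be the composition $M\to N_k\to N$.

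The deck involution generates a group $H$ with $M/H=N_k$. So the $H$-invariant real classes of $M$ are those pulled back from $N_k$, and \eqref{power} gives condition (i) of Lemma \ref{transfer}. The branch locus in $N_k$ projects to the homology class $kc_P+k\rho(c)$. By the Riemann--Hurwitz formula, condition (ii) holds with
\[
y=2kx+kc_P+k\rho(c)=k\,(y_0+\rho(c)).
\]
Hence $\psi$ is irrational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general} for $\Sigma_{g,0}$]
The surface $\Sigma_{g,0}$ is a double cover of the torus branched over $2g-2\geq4$ points. Apply Proposition \ref{double}.
\end{proof}

\section{Other Surfaces}\label{other}

\subsection{Double Covers of Planar Surfaces}

\begin{proof}[Proof of Theorem \ref{all} for $S\neq\Sigma_{0,5}$]
Let $S=\Sigma_{g,n}$, so that $2g+n\geq5$. By Theorem \ref{general} we may assume $n\geq2$. Write $n=2m+\epsilon$, with $(m,\epsilon)=(0,2)$ if $n=2$, and $\epsilon\in\{0,1\}$ otherwise. Take a double cover $\Sigma_{g,0}\to S^2$ with $2g+2$ branch points. Remove from the sphere $\epsilon$ branch points and $m$ other points. We obtain a double cover $S\to X$, where $X$ has $m+\epsilon\geq2$ punctures and the branch set $B$ is nonempty. Moreover $\chi(X\setminus B)=-(2g+m)$, which is at most $-3$ unless $(g,n)=(0,5)$. Apply Proposition \ref{double}.
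\end{proof}

\subsection{An Explicit Example}
An irrational map on $\Sigma_{0,5}$ is announced in \cite[Section 7]{Su}, where the computation is omitted. We verify an example by hand, using the fact that dilatations are algebraic units.

Let $W$ be the magic manifold, with boundary tori $T_1,T_2,T_3$. We quote the following from \cite[Section 3]{KT} and \cite[Section 1.4]{KKT}. In suitable integer coordinates $(p,q,r)$ on $H^1(W;\R)$, the inequalities $p,q>\max(0,r)$ define a fibered cone, on which the norm is $p+q-r$. For an integer class in this cone, the dilatation is the largest real root of
\[
t^{p+q-r}-t^p-t^q-t^{p-r}-t^{q-r}+1.
\]
Its fiber has $\gcd(p,q+r)$, $\gcd(q,r+p)$ and $\gcd(r,p+q)$ boundary components on $T_1$, $T_2$ and $T_3$. Its boundary slope on $T_2$ is $-(r+p)/q$.

\begin{proof}[Proof of Theorem \ref{all} for $\Sigma_{0,5}$]
The fiber of $(1,1,0)$ is $\Sigma_{0,4}$, with one puncture on each of $T_1$ and $T_2$. Fill in the puncture on $T_2$ with a marked point. This gives $X=\Sigma_{0,3}$, $\phi$ and $N$ as in Section \ref{review}. Let $c$ be the orbit of the marked point. The subspace $H^1(N;\R)$ is $\{q=p+r\}$. In the coordinates $\alpha=(p,r)$ we have
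\[
C=\{|r|<p\},\qquad \pair{\alpha}{c}=p+r,\qquad \pair{\alpha}{x}=(p+q-r)-q=p-r.
\]
For integer $\alpha\in C$, the dilatation is a root of $t^{2p}-t^{p+r}-2t^p-t^{p-r}+1$, so it is an algebraic unit. Dividing by $t^p$ and using continuity, we see that the level set $f=1$ lies on the curve
\begin{equation}\label{curve}
\cosh\beta_1-\cosh\beta_2=1,\qquad \beta_1>0.
\end{equation}

The double cover of $X$ branched over the marked point and the puncture on $T_1$ is $\Sigma_{0,5}$. Since $\phi$ fixes both, it lifts to a pseudo-Anosov map $\psi$ of $\Sigma_{0,5}$. Lemma \ref{transfer} applies with $H=\Z/2$ and $y=2x+c=(3,-1)$.

Suppose that $y$ is exceptional. Let $\alpha=(p,r)$ be an integer class on the ray through the minimal point, and put $\lambda=\lambda(\alpha)$ and $\beta=\alpha\log\lambda$. The normal to \eqref{curve} at $\beta$ is parallel to $(3,-1)$, so $\sinh\beta_1=3\sinh\beta_2$. Put $\tau=2\cosh\beta_2$, so that $2\cosh\beta_1=\tau+2$. Squaring gives
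\[
(\tau+2)^2-4=9(\tau^2-4),\qquad\text{that is,}\qquad 2\tau^2-\tau-9=0.
\]
Thus $\tau=(1+\sqrt{73})/4$, which has trace $1/2$. But $\tau=\lambda^r+\lambda^{-r}$ is an algebraic integer. This contradiction shows that $\psi$ is irrational.
\end{proof}

\section{Further Questions}

1. Our proof of Theorem \ref{general} does not say which periodic point works. Can the number of exceptional lines in Theorem \ref{finite} be bounded in terms of $X$ and $P$ alone? This is a form of the third question in \cite[Section 9]{Su}.

2. Sun also asks whether the coordinates of $m_F$ can span a $\Q$-vector space of arbitrarily large dimension. In the First Construction the rotation vector varies in a space of dimension $2g$. Does a suitable periodic point give a span of dimension $2g+1$?

\end{document}
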